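# Multiphase solutions on a background and unbounded quasi-periodic solutions of the cubic Szegő equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the cubic Szegő equation with spatially quasi-periodic data. Matsuno's determinantal $N$-phase solution is extended to a formula that superposes any number of phases on the solution issuing from an arbitrary trigonometric polynomial. Using this formula, we prove that for every choice of $d\ge2$ rationally independent wavenumbers, generic Sobolev, smooth or analytic data give global solutions that are unbounded in time at almost every point of the line. Along a sequence of times, the amplitude exceeds a power of $t$ for $H^m$ data and a power of $\log t$ for analytic data. Thus the analogue of Deift's almost periodicity conjecture fails generically for this equation. Finally, each of Matsuno's $N$-phase solutions is shown to be a limit of recurrent solutions that are unbounded at every point.

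## 1 INTRODUCTION

### 1.1 Cubic Szegő equation

The cubic Szegő equation is
$$iu_t=\Pi(|u|^2u),\tag{1}$$
where $\Pi$ removes the negative frequencies. Matsuno$^{1}$ showed by the direct method that it has the $N$-phase solutions
$$u=\sum_{j,k=1}^N(F^{-1})_{kj}\,a_j,\qquad F_{jk}=\frac{\lambda_j-\mu_ka_jb_k}{\lambda_j^2-\mu_k^2},\qquad a_j=a_{j0}e^{-i\lambda_j^2t},\quad b_k=b_{k0}e^{i(\xi_kx+\mu_k^2t)}.\tag{2}$$
Here $\lambda_1>\mu_1>\dots>\lambda_N>\mu_N>0$, $|a_{j0}|=|b_{k0}|=1$, and the wavenumbers $\xi_k>0$ are arbitrary. These solutions are bounded and quasi-periodic in both $x$ and $t$. It is natural to ask whether they are typical of solutions with quasi-periodic data.

On the circle, Gérard and Grellier found the Lax pair and proved that solutions with $H^s$ data, $s>1$, are bounded uniformly in time.$^{2}$ They also obtained an explicit formula,$^{3}$ almost periodicity in $H^{1/2}$, and generic growth of higher Sobolev norms.$^{4}$ Formula (2) is known on the circle with arbitrary inner functions in place of exponentials.$^{4,5}$ Almost periodicity can fail there for rough data in BMOA.$^{6}$ For decaying data on the line there is an explicit formula$^{7}$ and, for simple spectrum, a resolution into solitons and breathers.$^{8}$ We know of no earlier result on the long-time behaviour of (1) with general quasi-periodic data.

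For the KdV equation, Deift conjectured that almost periodic data give solutions that are almost periodic in time.$^{9}$ This is true for small analytic data with Diophantine frequencies.$^{10}$ Counterexamples have been found with data of low regularity$^{11}$ and with smooth limit-periodic data.$^{12}$ For the Benjamin–Ono equation there are counterexamples with analytic data at suitably chosen Liouville frequencies.$^{13}$

The purpose of this paper is to extend (2) to general backgrounds and to deduce that, for (1), even boundedness fails. It fails for generic analytic data and for every frequency vector, Diophantine or not. The reason is that a small perturbation can carry arbitrarily many phases of comparable size, provided that arbitrarily small wavenumbers are available. When these phases align, their amplitudes add.

Several ingredients have precedents. The Darboux matrix used below is a form of the known one for the Kaup–Newell problem.$^{14,15}$ Treating the singular values of a Hankel operator one at a time is a classical idea.$^{16,17}$ Merging singular values and then applying Baire's theorem is the strategy of Ref. 4. Additive formulas for maximal amplitudes are known for the focusing nonlinear Schrödinger equation.$^{18}$

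### 1.2 Outline of the paper

In Section 2 we construct the $N$-phase solution on a background (Theorem 1) and recover (2). In Section 3 we prove the main result, the generic unboundedness of quasi-periodic solutions (Theorem 2). Section 4 treats perturbations of the solutions (2) (Theorem 3). Section 5 contains concluding remarks. Appendix A proves global existence, and Appendix B proves the approximation lemma of Section 3.

### 1.3 Notations

1) *Frequencies.* Fix $\omega\in\mathbb R^d$ with rationally independent components, and let $\Gamma=\{h\cdot\omega:h\in\mathbb Z^d\}$. For $\xi=h\cdot\omega$ and $\theta\in\mathbb T^d$, put $z^\xi=e^{ih\cdot\theta}$ and $\ell(\xi)=\sum|h_i|$. A function $\varphi=\sum\hat\varphi(\xi)z^\xi$ on $\mathbb T^d$ represents the quasi-periodic function $\varphi(\omega x)$ on the line. The projectors $\Pi$ and $\Pi'$ keep the frequencies $\xi\ge0$ and $\xi>0$, respectively. We write $\langle\varphi\rangle=\hat\varphi(0)$ and $(\varphi|\varphi')=\langle\varphi\overline{\varphi'}\rangle$.

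2) *Spaces.* A subscript $+$ means that all frequencies are nonnegative. Besides $H^m_+(\mathbb T^d)$ and $C^\infty_+(\mathbb T^d)$, we use the Banach algebras $\mathcal A^r_+$ with norm $\|\varphi\|_r=\sum e^{r\ell(\xi)}|\hat\varphi(\xi)|$. The mean is multiplicative on $\mathcal A_+=\mathcal A^0_+$. An *inner function* is a smooth element of $\mathcal A_+$ of modulus one. The complex strip $\{\max_i|\mathrm{Im}\,\theta_i|\le r\}$ is denoted by $\Sigma_r$.

3) *Operators.* For $\varphi\in\mathcal A_+$, let $H_u\varphi=\Pi(u\bar\varphi)$, $T_b\varphi=\Pi(b\varphi)$, $T=T_{|u|^2}$ and $R\varphi=u\,\Pi'(\bar u\varphi)$. Then
$$\bar u\varphi=\overline{H_u\varphi}+\Pi'(\bar u\varphi),\qquad T=H_u^2+R.\tag{3}$$

## 2 CONSTRUCTION OF MULTIPHASE SOLUTIONS ON A BACKGROUND

### 2.1 The background and its wave functions

We need the following auxiliary result, which is proved in Appendix A.

**Proposition 1.** *Let $m>d/2$ be an integer. For each $u_0\in H^m_+$, Equation (1) has a unique solution $u\in C^1(\mathbb R;H^m_+)$. It depends continuously on $u_0$, locally uniformly in $t$. Smooth data give smooth solutions.*

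The Lax pair of Ref. 2 carries over to this setting, since (3) gives
$$H_{\Pi(|u|^2u)}=TH_u+H_uR=TH_u+H_uT-H_u^3.$$
Put $A=H_{u_0}^2$, define $U$ by $iU_t=TU$ and $U(0)=I$, and put $\tilde U=Ue^{itA}$. Both operators are bounded on $\mathcal A_+$ and preserve the $L^2$ norm. Because $H_u$ is antilinear, $\mathcal H=U^{-1}H_uU$ satisfies $\mathcal H_t=i\mathcal H^3$, so that $\mathcal H^2=A$. Hence, as long as the solution exists,
$$H_uU=\tilde UH_{u_0},\quad H_u\tilde U=UH_{u_0},\quad i\tilde U_t=R\tilde U,\quad Uu_0=u,\quad \tilde U1=1.\tag{4}$$

Now let $u_0\in\mathcal A_+$ be a nonzero trigonometric polynomial whose term of highest frequency is $az^\kappa$. We call the corresponding solution $u$ the *background*.

On functions with frequencies in $[0,\kappa]$, the map $\varphi\mapsto z^\kappa\overline{H_{u_0}\varphi}$ is multiplication by $z^\kappa\bar u_0$ followed by deletion of the frequencies above $\kappa$. It is therefore $\bar a$ plus a nilpotent operator. Thus $H_{u_0}$ is invertible on this subspace, and its inverse is bounded in every norm $\|\cdot\|_r$. Using Neumann series on this subspace, define for small real $s$
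$$V=U(A-s^2)^{-1}u_0,\qquad W=s\,\tilde U(A-s^2)^{-1}1.\tag{5}$$
At $t=s=0$ we have $V=z^\kappa/\bar a$ and $W=0$. Fix $s_*>0$ such that, at $t=0$, the series converge in $\|\cdot\|_1$ for $|s|<s_*$, and $|V|>|W|$ on $\mathbb T^d$ for $0\le s<s_*$. If $u_0=a$ is constant, one may take $s_*=|a|$.

**Lemma 1.** *Let $0\le s<s_*$.*

(a) *The functions $\bar uV-s\bar W$ and $\bar uW-s\bar V$ belong to $\mathcal A_+$ and have means $1$ and $0$, respectively.*

(b) *At each $\theta$, the pairs $(V,\bar W)$ and $e^{-is^2t}(W,\bar V)$ solve*
$$i\psi_t=(|u|^2+s^2)\psi-su\chi,\qquad i\chi_t=s\bar u\psi-|u|^2\chi.\tag{6}$$

(c) *$V$ and $W$ are smooth in $(s,t,\theta)$, and $|V|^2-|W|^2$ is independent of $t$. The function $\Theta=\bar aV|_{s=0}$ is inner, and $\Theta\bar u\in\mathcal A_+$.*

*Proof.* From (4) and $H_{u_0}1=u_0$ we get $H_uW=sV$ and $H_uV=1+sW$. By (3), this proves (a). It also gives
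$$iW_t=RW=|u|^2W-su\bar V,\qquad iV_t=RV+H_u^2V=(|u|^2+s^2)V-su\bar W,$$
which is (b). Smoothness follows from these ordinary differential equations, and the conservation law is Liouville's formula for (6). The assertions about $\Theta$ follow by putting $s=0$. $\square$

Up to a gauge factor, (6) is the Kaup–Newell spectral problem, with $t$ in the role of the space variable.

### 2.2 $N$-phase solution

Choose real numbers and inner functions such that
$$s_*>s_1>\dots>s_N>0,\qquad \langle\Psi_j\rangle=0\ \text{ for odd }j.\tag{7}$$
Let $(\psi_j,\chi_j)$ be the value at $s=s_j$ of
$$\Psi_j\,(V,\bar W)+e^{-is^2t}(W,\bar V)\quad(j\text{ odd}),\qquad (V,\bar W)+\Psi_je^{-is^2t}(W,\bar V)\quad(j\text{ even}).\tag{8}$$

**Theorem 1.** *Let $f=\det(s_j^{N-l}w_{jl})_{1\le j,l\le N}$, where $w_{jl}=\chi_j$ for odd $l$ and $w_{jl}=\psi_j$ for even $l$. Let $g$ be the same determinant with its first column replaced by $(s_j^N\psi_j)$. Then $f$ has no zeros on $\mathbb R\times\mathbb T^d$, and*
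$$u_N=u-\frac gf\tag{9}$$
*is a global smooth solution of Equation (1).*

*For fixed $s_j$, the difference $u_N-u$ is a continuous function of the unimodular ratios $\psi_j/\chi_j$, and $|u_N-u|\le\sum s_j$. At any point where all these ratios equal the same number $\sigma$,*
$$u_N=u-\sigma(s_1+\dots+s_N).\tag{10}$$

### 2.3 Proof of Theorem 1

#### 2.3.1 One step

In this step, $u$ is any smooth solution of (1), and $\Theta=\Theta(t)$ is a smooth family of inner functions with $\Theta\bar u\in\mathcal A_+$. Call a smooth family $(\psi,\chi)$ of solutions of (6), indexed by $s$ in an interval starting at $0$, *admissible* if
$$|\psi|=|\chi|>0,\qquad\psi\in\mathcal A_+,\qquad\gamma:=\bar u\psi-s\chi\in\mathcal A_+.$$
For such a family $\Theta\chi\in\mathcal A_+$, because
$$s\,\Theta\chi=(\Theta\bar u)\psi-\Theta\gamma.\tag{11}$$
We say that the family has *type I* if $\Theta\chi$ is constant at $s=0$, and *type II* if $\bar\Theta\psi$ is constant at $s=0$.

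Take an admissible family of type I on $[0,s_1]$. The function $1/(\Theta\chi)$ is smooth. The set of $s$ for which it belongs to $\mathcal A_+$ contains $0$. This set is closed by continuity, and it is open because the invertible elements of $\mathcal A_+$ form an open set. Hence it is all of $[0,s_1]$.

At $s=s_1$, put
$$\rho=\frac\psi\chi,\qquad\Theta'=\frac{\psi}{\Theta\chi},\qquad u'=u-s_1\rho.$$
Then $\Theta'$ is inner, $\rho=\Theta\Theta'$, $u'\in\mathcal A_+$, and
$$\Theta'\bar u'=\frac{\gamma}{\Theta\chi}\in\mathcal A_+.\tag{12}$$
Equation (6) gives $i\rho_t=(|u|^2+|u'|^2)\rho$. Since $s_1\rho=u-u'$, it follows that
$$iu'_t-|u'|^2u'=iu_t-|u|^2u+s_1uu'\bar\rho.$$
The conjugate of $uu'\bar\rho$ is $(\Theta\bar u)(\Theta'\bar u')\in\mathcal A_+$. Applying $\Pi$, we see that $u'$ solves (1) provided that
$$\langle\Theta\bar u\rangle\langle\Theta'\bar u'\rangle=0.\tag{13}$$

Next, let $(\psi,\chi)$ be any other admissible family, with $s<s_1$. Put
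$$\binom{\psi'}{\chi'}=\begin{pmatrix}s&-s_1\rho\\-s_1\bar\rho&s\end{pmatrix}\binom\psi\chi.\tag{14}$$
We have
$$i(\rho\chi)_t=|u'|^2\rho\chi+s\rho\bar u\psi,\qquad i(\bar\rho\psi)_t=(s^2-|u'|^2)\bar\rho\psi-s\bar\rho u\chi.$$
Together with $u'=u-s_1\rho$, these identities show that $(\psi',\chi')$ solves (6) with $u'$ in place of $u$. Moreover, $|\psi'|=|\chi'|\ge(s_1-s)|\psi|$, and
$$\psi'=s\psi-s_1\Theta'(\Theta\chi),\qquad\gamma'=s\gamma-s_1(\Theta\chi)(\Theta'\bar u').\tag{15}$$
So the new family is admissible for $(u',\Theta')$. At $s=0$ we have $\Theta'\chi'=-s_1\bar\Theta\psi$ and $\bar\Theta'\psi'=-s_1\Theta\chi$. The transformation therefore exchanges types I and II.

#### 2.3.2 Iteration

By Lemma 1, the $j$th family (8) is admissible on $[0,s_j]$. It has type I for odd $j$ and type II for even $j$. After $j-1$ transformations it has type I, so it can be used for the $j$th step. We obtain functions
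$$u_j=u-s_1\rho_1-\dots-s_j\rho_j,\qquad|\rho_i|=1,$$
and inner functions $\Theta_j$. (In this subsection the index $0$ refers to the background solution.)

To verify (13) at every step, it suffices to prove that $\langle\Theta_j\bar u_j\rangle=0$ for odd $j$. We use induction on $j$ and follow the $j$th family at $s=s_j$. Initially $\langle\gamma\rangle=\langle\Psi_j\rangle=0$. By (15), this property survives each step $i<j$:

- If $i$ is odd, then $\langle\Theta_i\bar u_i\rangle=0$ by the induction hypothesis.
- If $i$ is even, then $\langle\Theta_{i-1}\bar u_{i-1}\rangle=0$, and (11) gives $\langle\Theta_{i-1}\chi\rangle=0$.

Now (12) gives $\langle\Theta_j\bar u_j\rangle=0$. Thus every $u_j$ solves (1).

The transformation (14) acts continuously on the ratio $\psi/\chi$ and fixes the value $\rho$. This proves the last assertions of the theorem.

#### 2.3.3 Determinant formula

Let $\mathcal D(s)$ be the ordered product of the $N$ matrices (14). Its first row is
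$$(s^N+d_2s^{N-2}+\cdots,\ \ d_1s^{N-1}+d_3s^{N-3}+\cdots),\qquad d_1=u_N-u.\tag{16}$$
The matrix $\mathcal D(s_j)$ annihilates $(\psi_j,\chi_j)^T$. This gives $N$ linear equations for $d_1,\dots,d_N$ with determinant $f$. Cramer's rule yields (9) once we know that $f\ne0$.

Suppose that $f=0$ at some point. Then there is a nonzero row $P(s)$ of degree less than $N$, with the same parities as (16), such that $P(s_j)(\psi_j,\chi_j)^T=0$ for all $j$. Since $\det\mathcal D=\prod(s^2-s_j^2)$ has simple zeros, the kernel of $\mathcal D(s_j)$ is spanned by $(\psi_j,\chi_j)^T$. Hence $P\operatorname{adj}\mathcal D$ vanishes at each $s_j$, and by parity at each $-s_j$. Its degree is less than $2N$, so it vanishes identically. This forces $P=0$, a contradiction. $\square$

*Remark* 1. Formula (2) is the case of a constant background. Take $u=\lambda_1a_1$ and perform $2N-1$ steps with parameters $\mu_1,\lambda_2,\mu_2,\dots,\mu_N$, where $\Psi_{2k-1}=-b_k|_{t=0}$ and $\Psi_{2k-2}=-a_{k0}$.

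Here $(\lambda_1^2-s^2)(V,W)=(u,s)$. The vectors (8) are therefore proportional to the images under $\mathcal D_0(s)=\left(\begin{smallmatrix}s&u\\\bar u&s\end{smallmatrix}\right)$ of $(1,-b_k)^T$ at $s=\mu_k$ and of $(-a_k,1)^T$ at $s=\lambda_k$. Also, $\mathcal D_0(\lambda_1)$ annihilates $(-a_1,1)^T$. By the conditions at the $\mu_k$, the first row of $\mathcal D\mathcal D_0$ divided by $\prod(s^2-\mu_k^2)$ has the form
$$\Big(1+\sum_k\frac{\mu_kb_kc_k}{s^2-\mu_k^2},\ \ \sum_k\frac{s\,c_k}{s^2-\mu_k^2}\Big),\qquad u_{2N-1}=\sum_kc_k.$$
The conditions at the $\lambda_j$ read $\sum_kF_{jk}c_k=a_j$, which is (2). The argument of Section 2.3.3 also shows that $F$ is invertible for all real $x$ and $t$.

## 3 UNBOUNDED QUASI-PERIODIC SOLUTIONS

### 3.1 Generic growth of the amplitude

**Theorem 2.** *Let $d\ge2$, and let $\omega\in\mathbb R^d$ have rationally independent components. Let $X$ be one of the spaces $H^m_+$ ($m>d/2$ an integer), $C^\infty_+$ or $\mathcal A^r_+$ ($r>0$). For all $u_0$ in a dense $G_\delta$ subset of $X$, the global solution of Equation (1) has the following properties.*

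(i) *For almost every $x\in\mathbb R$,*
$$\limsup_{t\to+\infty}|u(t,\omega x)|=\infty.$$
*In particular, $t\mapsto u(t,\omega x)$ is not Bohr almost periodic.*

(ii) *If $X=H^m_+$, then*
$$\limsup_{t\to+\infty}\ t^{-1/(4m+13)}\|u(t)\|_{L^\infty}=\infty.$$

(iii) *If $X=\mathcal A^r_+$, then for every $\delta<1-1/d$,*
$$\limsup_{t\to+\infty}\ (\log t)^{-\delta}\|u(t)\|_{L^\infty}=\infty.$$

### 3.2 Clusters of phases

Fix a background $u$ and a positive $\xi_0\in\Gamma$. Let $\nu\in\Gamma$ and $n\ge1$ satisfy $n\nu<\xi_0<(n+1)\nu$, and put
$$N=2n+1,\qquad\alpha=z^{\xi_0-n\nu},\qquad\beta=z^{(n+1)\nu-\xi_0},\qquad L=\ell(\xi_0)+(n+1)\ell(\nu).$$
For $1\le p\le n+1$ and $1\le q\le n$, choose
$$\Psi_{2p-1}=(-1)^{p+1}\alpha,\quad l_{2p-1}=2\cos\frac{\pi p}{n+2};\qquad\Psi_{2q}=(-1)^{q+1}\beta,\quad l_{2q}=2\cos\frac{\pi q}{n+1}.\tag{17}$$
Given $s>0$ and $\epsilon>0$, we let the parameters range over the box
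$$|s_j^2-s^2-\epsilon l_j|\le\epsilon^2\qquad(j=1,\dots,N).\tag{18}$$

The first lemma says that at $t=0$ the whole cluster changes the background by only $O(s)$, however large $N$ is, if $\epsilon$ is small enough.

**Lemma 2.** *Let $r_0>0$. For all small $s>0$ there are a constant $C_s$ and a holomorphic function $\rho_*$ on $\Sigma_{r_0}$, bounded uniformly in $s$, with the following property. Suppose that $0<r'\le r_0$ and*
$$E:=C_s\,\epsilon\,n^5e^{6r'L}\le1.$$
*Then (7) holds throughout the box (18). Moreover, $u_N|_{t=0}-u_0+s\rho_*$ extends holomorphically to $\Sigma_{r'}$ and is bounded there by $E$. Neither $C_s$ nor $\rho_*$ depends on $\nu$, $n$ or $\epsilon$.*

The proof is given in Appendix B. The second lemma says that the phases align at later times.

**Lemma 3.** *Fix a small $s>0$. Suppose that $\epsilon$ is below a threshold independent of $n$, and that (7) holds throughout (18).*

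(a) *For $t=4\epsilon^{-2}$, some point of the box gives $\|u_N(t)\|_{L^\infty}\ge ns$.*

(b) *For almost every point of the box, $\limsup_{t\to+\infty}|u_N(t,\theta)|\ge ns$ for almost every $\theta\in\mathbb T^d$.*

*Proof.* Fix $s_0<s_*$, and assume that $s/2\le s_j\le s_0/2$ for all $j$. Then $\sum s_j\ge ns$. Let $V^{(i)}$ and $W^{(i)}$ be the Taylor coefficients of (5) in the spectral parameter, and put
$$\mathcal K(t,\theta)=\sum_is_0^i\big(|V^{(i)}|+|W^{(i)}|\big).$$
Since $U$ and $\tilde U$ preserve the $L^2$ norm, there is a constant $K_0$ such that
$$\|\mathcal K(t,\cdot)\|_{L^2}\le K_0\qquad\text{for all }t.\tag{19}$$
For spectral parameters up to $s_0/2$, the functions $V$, $W$ and their derivatives in that parameter are $O(\mathcal K)$. By Lemma 1(c), we also have $|V|-|W|\ge c/\mathcal K$.

Let $\sigma=\pm1$. By (8), the condition $\psi_j/\chi_j=\sigma$ is equivalent to
$$\Psi_j^{\pm1}e^{is_j^2t}=\sigma\,\frac{\overline{V-\sigma\bar W}}{V-\sigma\bar W}\bigg|_{s=s_j},\tag{20}$$
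with exponent $+1$ for odd $j$ and $-1$ for even $j$. The $j$th condition involves only the parameter $s_j$.

(a) By (19), we can choose $\theta$ with $\mathcal K(t,\theta)\le K_0$. Choose $\sigma$ so that $\sigma\,\mathrm{Re}\,u(t,\theta)\le0$. The argument of the right-hand side of (20) is a Lipschitz function of $s_j^2$, with a constant independent of $t$, $n$ and $\epsilon$. Across the interval (18) it therefore changes by $O(\epsilon^2)$, whereas $s_j^2t$ changes by $8>2\pi$. The intermediate value theorem gives a solution of (20) for each $j$. Then (10) gives $|u_N(t,\theta)|\ge\sum s_j$.

(b) By (19) and Fatou's lemma, for almost every $\theta$ there are increasing integers $t_i$ along which $\mathcal K(t_i,\theta)$ is bounded. Fix such a $\theta$. After passing to a subsequence, $V$ and $W$ converge locally uniformly in the spectral parameter, and $\sigma\,\mathrm{Re}\,u(t_i,\theta)\le0$ for a fixed $\sigma$.

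Weyl's metric theorem$^{19}$ states that, for distinct integers $t_i$, the sequence $(t_i\zeta)$ is equidistributed modulo $2\pi$ for almost every $\zeta\in\mathbb R^N$. Apply it to $\zeta=(s_1^2,\dots,s_N^2)$. For almost every point of the box, we obtain a further subsequence along which all the conditions (20) hold in the limit.

Along this subsequence every ratio $\psi_j/\chi_j$ tends to $\sigma$. Theorem 1 then gives $u_N-u\to-\sigma\sum s_j$, so that $\limsup|u_N|\ge\sum s_j$. Fubini's theorem allows us to exchange the two almost-everywhere quantifiers. $\square$

### 3.3 Proof of Theorem 2

Nonzero trigonometric polynomials are dense in $X$, and each of them can serve as the datum $u_0$ of a background.

Since $d\ge2$, Dirichlet's theorem gives infinitely many $\nu\in\Gamma$ with $0<\nu\le C\ell(\nu)^{1-d}$. When $\ell(\nu)$ is large, $\xi_0/\nu$ is not an integer, so $n$ is defined. Along this sequence,
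$$n\to\infty,\qquad n\le L\le Cn^{d/(d-1)}\le Cn^2.$$

We choose $\epsilon$ as follows.

- If $X=H^m_+$, take $r_0=1$, $r'=1/L$ and $\epsilon=n^{-2m-6}$. By Cauchy's estimates, the error in Lemma 2 has $C^m$ norm $O(\epsilon n^5L^m)=O(1/n)$.
- If $X=\mathcal A^r_+$, take $r'=r_0=r+1$ and $\epsilon=e^{-7r_0L}$. The error tends to zero on $\Sigma_{r+1}$, and hence in $X$. The same choice with $r=1$ serves for $C^\infty_+$.

Given a neighbourhood of $u_0$ in $X$, first fix $s$ so small that $u_0-s\rho_*$ lies in its interior. For all large $n$ in our sequence, $u_N|_{t=0}$ then lies in this neighbourhood for every point of the box (18).

#### 3.3.1 Proof of (ii) and (iii)

Let $w(t)=t^{1/(4m+13)}$ in case (ii), and $w(t)=(\log t)^\delta$ with $0<\delta<1-1/d$ in case (iii). For an integer $K\ge2$, consider the set of data for which $\|u(t)\|_{L^\infty}>Kw(t)$ at some $t>K$. It is open by Proposition 1.

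Lemma 3(a) provides amplitude at least $ns$ at time $t=4\epsilon^{-2}$. In case (ii), $t=4n^{4m+12}$. In case (iii), $\log t\le Cn^{d/(d-1)}$. In both cases $ns/w(t)\to\infty$, so the set is dense. Baire's theorem, applied to all $K$ and to a sequence $\delta\uparrow1-1/d$, proves (ii) and (iii).

#### 3.3.2 Proof of (i)

Let $\mathcal O_K$ be the set of data for which
$$B_K=\Big\{|x|\le K:\ \sup_{t\ge K}|u(t,\omega x)|\le K\Big\}$$
has measure less than $1/K$. The supremum is lower semicontinuous in the datum, so $\mathcal O_K$ is open by Fatou's lemma.

To prove density, take $ns>K$ and a point of the box as in Lemma 3(b). The exceptional set of $\theta$ is null. By Fubini's theorem, for almost every $\theta_0$ the point $\theta_0+\omega x$ lies outside it for almost every $x$. We may take $\theta_0$ arbitrarily small, and then the translate of $u_N|_{t=0}$ by $\theta_0$ belongs to $\mathcal O_K$. Hence $\mathcal O_K$ is dense.

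For a datum in $\bigcap_K\mathcal O_K$, the sets $B_K$ increase with $K$ while their measures tend to zero. They are therefore all null, which proves (i). $\square$

*Remark* 2. The hypothesis $d\ge2$ is used only to find arbitrarily small positive $\nu\in\Gamma$. It cannot be removed, because smooth periodic solutions are bounded.$^{2}$ Since the generic set is dense, it contains arbitrarily small data.

## 4 PERTURBATIONS OF THE $N$-PHASE SOLUTIONS

Consider the solutions of Theorem 1 whose background has constant data and whose $\Psi_j$ are unimodular multiples of monomials $z^\xi$. Let $\mathcal M$ be the closure in $C^\infty_+$ of their initial values. By Remark 1, $\mathcal M$ contains the initial value of every solution (2) with wavenumbers in $\Gamma$.

**Theorem 3.** *Let $d\ge2$. For all $u_0$ in a dense $G_\delta$ subset of $\mathcal M$, we have $\limsup_{t\to+\infty}|u(t,\theta)|=\infty$ at every $\theta\in\mathbb T^d$. Moreover, $u(t_i)\to u_0$ in $C^\infty$ along some sequence $t_i\to+\infty$.*

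*Proof.* For an integer $K$, consider the two conditions
$$\sup_{t>K}|u(t,\theta)|>K\ \text{ for all }\theta,\qquad\inf_{t>K}\|u(t)-u_0\|_{C^K}<1/K.$$
Each defines an open subset of $\mathcal M$, by Proposition 1 and compactness of $\mathbb T^d$. By Baire's theorem, it suffices to prove that these subsets are dense.

The solutions generating $\mathcal M$ depend smoothly on the finitely many exponentials $e^{-i|a|^2t}$ and $e^{is_j^2t}$. They are recurrent, so they satisfy the second condition.

For the first condition, start from one of these solutions, built in $N_0$ steps. We may assume that $N_0$ is even. Indeed, one more step with $\Psi_{N_0+1}=1$ changes the datum by $O(s_{N_0+1})$ in $C^\infty$.

Now append a cluster (17), (18). The proof of Lemma 2 applies with the matrix $M_s$ of Appendix B replaced by $\mathcal D(s)M_s$, where $\mathcal D$ belongs to the first $N_0$ steps. This matrix is holomorphic on some strip. It is diagonal and invertible at $s=0$, because $N_0$ is even. Choosing first $s$ small, then $n$ large, and then $\epsilon$ small, we obtain an arbitrarily close datum with $\sum s_j>K$.

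A further small change of the $s_j$ makes $|a|^2$ and the numbers $s_j^2$ rationally independent. For each $\theta$, Kronecker's theorem then gives times tending to infinity along which the background tends to $-|a|$ and all the conditions (20) hold in the limit with $\sigma=1$. By (10), the amplitude tends to $|a|+\sum s_j>K$ along these times. $\square$

## 5 CONCLUDING REMARKS

We have extended the $N$-phase solution to every background generated by a trigonometric polynomial. Since these data are dense, the extended formula gives information about generic solutions. As soon as two incommensurate wavenumbers are present, generic solutions are unbounded in time.

The growth is obtained along sequences of times, and we do not claim that the exponents in Theorem 2 are optimal. We have not determined whether Theorem 2(i) holds at every point, or whether a trigonometric polynomial can itself generate an unbounded solution.

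## APPENDIX A  PROOF OF PROPOSITION 1

The space $H^m_+$ is an algebra contained in $\mathcal A_+$, so (1) is a locally Lipschitz differential equation in it. We have the standard estimate $\||u|^2u\|_{H^m}\le C\|u\|_{L^\infty}^2\|u\|_{H^m}$. It therefore suffices to bound $\|u(t)\|_{L^\infty}$ on bounded time intervals. We do this by adapting the explicit formulas of Refs. 3 and 7.

### A.1 Commutators

Identify $\mathcal A_+$ with $\ell^1(\Gamma_+)$, where $\Gamma_+=\Gamma\cap[0,\infty)$. The matrices of $T$, $H_u$ and $R$ have uniformly summable rows and columns, so these operators also act on $\ell^\infty(\Gamma_+)$. The propagators preserve the pairing $(\cdot|\cdot)$ between the two spaces.

Let $S\varphi$ be the value of $\varphi$ at $\theta=0$. Define $G:\ell^1\to\ell^\infty$ by $(G\varphi)(\xi)=\sum_{\eta>\xi}\hat\varphi(\eta)$. Testing on monomials gives
$$GT_b\varphi-T_bG\varphi=(S\varphi)\,G\Pi b.\tag{A.1}$$
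In particular, $G\Pi'(\bar u\varphi)=T_{\bar u}G\varphi$. Evaluating at $\xi=0$ gives $S\Pi'(\bar u\varphi)=(G\varphi|u)$. A second use of (A.1), with $b=u$, yields
$$SR\varphi=(G\varphi|u)\,Su,\qquad GR\varphi=RG\varphi+(G\varphi|u)(I+G)u.\tag{A.2}$$

### A.2 A formula for the solution

Put
$$B=A-(\cdot|u_0)u_0,\qquad v=e^{-itA}u_0,\qquad\Omega=e^{-itA}e^{itB}=I+Y.$$
Then $i\Omega_t=(\Omega\,\cdot|v)v$. So $Y$ is an integral of rank-one operators from $\ell^\infty$ to $\ell^1$. Hence $YG$ is compact on $\ell^1$ and depends continuously on $(t,u_0)\in\mathbb R\times\mathcal A_+$.

For $\varphi\in\ell^1$, let $\phi=\tilde U(I-YG)\varphi$ and $w=\tilde U\Omega G\varphi$. Since $\tilde Uv=u$,
$$i\phi_t=R\phi-(w|u)u,\qquad iw_t=Rw+(w|u)u.$$
By (A.2), the difference $\Delta=G\phi-w$ satisfies $i\Delta_t=R\Delta+(\Delta|u)(I+G)u$. It vanishes at $t=0$, and hence for all $t$. The first identity in (A.2) now shows that $S\phi$ is constant. Thus $S\tilde U(I-YG)=S$.

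We show below that $I-YG$ is invertible for all $(t,u_0)\in\mathbb R\times\mathcal A_+$. It follows that
$$u|_{\theta=0}=S(I-YG)^{-1}v.\tag{A.3}$$
The right-hand side is continuous on $\mathbb R\times\mathcal A_+$. The translates of $u_0$ form a compact subset of $\mathcal A_+$, so (A.3) gives the required bound.

### A.3 Invertibility

By the Fredholm alternative, it suffices to prove injectivity. We use the identities
$$S\varphi'\,\overline{S\varphi}=(G\varphi'|\varphi)+(\varphi'|(I+G)\varphi),\qquad(w_1|Yw_2)+(Yw_1|\Omega w_2)=0,$$
valid for $\varphi,\varphi'\in\ell^1$ and $w_1,w_2\in\ell^\infty$. The first is obtained by splitting a double sum according to the order of its indices. The second is checked by differentiating in $t$.

Suppose that $\varphi=YG\varphi$, and put $y=(I+G)\varphi=\Omega G\varphi$. The two identities give, for every $\varphi'\in\ell^1$,
$$S\varphi'\,\overline{S\varphi}=((I-YG)\varphi'|y).\tag{A.4}$$
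Taking $\varphi'=\varphi$ shows that $S\varphi=0$.

Next take $\varphi'=A\varphi+(G\varphi|u_0)u_0$. At $t=0$ we have $A=T-R$, so (A.1) and (A.2) give $G\varphi'=BG\varphi$ and $(I+G)\varphi'=Ay$. Since $\Omega B=(A-(\cdot|v)v)\Omega$, we obtain
$$(I-YG)\varphi'=Ay-\Omega BG\varphi=(y|v)v.$$
Now (A.4) gives $(y|v)=0$. Hence $\varphi'$ also lies in the kernel, and its associated vector is $Ay$.

By iteration, $(A^ky|v)=0$ for all $k\ge0$. Therefore $(e^{i\tau A}y|u_0)=0$ for all $\tau$, and $e^{-i\tau B}e^{i\tau A}y$ is independent of $\tau$. Taking $\tau=t$ gives $G\varphi=\Omega^{-1}y=y=\varphi+G\varphi$. Thus $\varphi=0$. $\square$

## APPENDIX B  PROOF OF LEMMA 2

All functions are evaluated at $t=0$. The numbers $l_j$ decrease. Their distances from each other and from $\pm2$ are at least $cn^{-3}$. If $C_s$ is large, the numbers $l_j'=(s_j^2-s^2)/\epsilon$ therefore also decrease and lie in $[-2,2]$, and (7) holds.

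### B.1 The linear system

Put
$$M_s=\begin{pmatrix}V&W\\\bar W&\bar V\end{pmatrix}=(m_{ik}).$$
We use only two properties of this matrix. It extends holomorphically to $\theta\in\Sigma_{r_0}$ and small complex $s$, and $M_0$ is diagonal and invertible on that strip.

By (8), $(\psi_j,\chi_j)^T$ is proportional to $M_{s_j}e_j$, where $e_j=(\Psi_j^{\pm1},1)^T$ with the signs of (20). Since $N=2n+1$, the row (16) has the form $(s\,\mathsf p(s^2),\mathsf q(s^2))$ with polynomials of degree at most $n$.

Let $C_i(2\cos\vartheta)=\sin((i+1)\vartheta)/\sin\vartheta$ be the monic Chebyshev polynomials of the second kind. With $s$ now fixed, expand
$$P(l):=\epsilon^{-n}\big(s\,\mathsf p(s^2+\epsilon l),\ \mathsf q(s^2+\epsilon l)\big)M_s=\sum_{i=0}^n(p_i,q_i)\,C_i(l).$$
Comparing leading coefficients gives
$$(p_n,q_n)=(s,\ u_N-u_0)\,M_s.\tag{B.1}$$
The conditions on the row (16) become
$$P(l_j')\,M_s^{-1}\operatorname{diag}(s_j/s,1)\,M_{s_j}\,e_j=0\qquad(j=1,\dots,N).\tag{B.2}$$
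Here $|l_j'-l_j|\le\epsilon$, and the matrix between $P(l_j')$ and $e_j$ is $I+O(\epsilon)$ on $\Sigma_{r_0}$.

### B.2 The limiting system

Consider the equations $P(l_j)e_j=0$. At the nodes (17),
$$C_{n-i}(l_{2p-1})=(-1)^{p+1}C_i(l_{2p-1}),\qquad C_{n-1-i}(l_{2q})=(-1)^{q+1}C_i(l_{2q}),\qquad C_n(l_{2q})=0.$$
Consequently,
$$P(l_j)e_j=\sum_{i=0}^n(q_i+\alpha p_{n-i})\,C_i(l_j)\quad(j\text{ odd}),$$
$$P(l_j)e_j=\sum_{i=0}^{n-1}(q_i+\beta^{-1}p_{n-1-i})\,C_i(l_j)\quad(j\text{ even}).$$
In each case the polynomials in the sum are orthonormal for a probability measure on the corresponding nodes. This is the orthogonality of the discrete sine transform. Thus, if $|P(l_j)e_j|\le\eta$ for all $j$, each coefficient in parentheses has modulus at most $\eta$. Eliminating $q_i$ and using $\alpha\beta=z^\nu$, we get
$$|p_{i-1}-z^\nu p_i|\le2|\beta|\eta\qquad(1\le i\le n).\tag{B.3}$$

Put $\Lambda=e^{r'L}$. On $\Sigma_{r'}$ it bounds $|\alpha|^{\pm1}$, $|\beta|^{\pm1}$ and $|z^{i\nu}|$ for $0\le i\le n$.

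If $p_n=0$, then (B.3) gives $|p_i|\le2n\Lambda^2\eta$ and $|q_i|\le3n\Lambda^3\eta$. Hence the limiting system, regarded as a square system for the $2n+1$ unknowns other than $p_n$, has an inverse of maximum norm at most $3n\Lambda^3$. Its solution with $p_n=1$ is
$$p_i=z^{(n-i)\nu},\qquad q_i=-\alpha z^{i\nu}.$$
These coefficients are bounded by $\Lambda^2$, and $q_n=-z^{\xi_0}$.

### B.3 Perturbation

On $[-2,2]$ we have $|C_i|\le i+1$ and, by Markov's inequality, $|C_i'|\le(i+1)^3$. The operator in (B.2) therefore differs from the limiting one by $O(\epsilon n^4\Lambda)$ in the maximum norm.

Suppose that $\epsilon n^5\Lambda^6$ is sufficiently small. A Neumann series then shows that the solutions of (B.2) form a line. This line has a generator with $p_n=1$, which is holomorphic on $\Sigma_{r'}$. For this generator, $\zeta:=-q_n$ satisfies
$$|\zeta-z^{\xi_0}|\le C\,n\Lambda^3\cdot\epsilon n^4\Lambda\cdot\Lambda^2=C\epsilon n^5\Lambda^6.$$
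On the real torus, the row (B.1) is proportional to $(1,-\zeta)$. Hence
$$u_N-u_0=-s\,\frac{m_{11}\zeta+m_{12}}{m_{21}\zeta+m_{22}}.$$

Since $M_0$ is diagonal and invertible, the denominator is bounded away from zero on $\Sigma_{r_0}$ for small $s$ and $|\zeta|\le1+\sup_{\Sigma_{r_0}}|z^{\xi_0}|$. Define $\rho_*$ to be the same fraction with $\zeta=z^{\xi_0}$. It is bounded on $\Sigma_{r_0}$ uniformly for small $s$, and the stated estimate follows. $\square$
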